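# Large $\mathcal N=(4,0)$ deformations of AdS$_3\times\mathbb{CP}^3$ solutions and their G-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deform the $\mathcal N=(6,0)$ AdS$_3\times\mathbb{CP}^3$ solutions of massive IIA supergravity while keeping $\mathcal N=(4,0)$ supersymmetry, twice as much as any TsT transformation of the internal space can keep. The new backgrounds are given in closed form for arbitrary Romans mass, and they realise the superalgebra $\mathfrak d(2,1;\gamma)$ for every $\gamma>0$. When $\sqrt\gamma$ is rational, $\mathbb{CP}^3$ is replaced by a weighted projective space, the fluxes can be quantised, and supersymmetric D8 sources can be added. The solutions are T-dual to members of a larger class: every strictly convex solution of one Monge–Ampère equation in three variables gives a one-parameter family of AdS$_3\times$S$^2\times$S$^2$ vacua of type IIB with the same supersymmetry. We establish supersymmetry and the equations of motion analytically, using an SU(5)-structure in eleven dimensions.

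## 1 Introduction

Two-dimensional conformal field theories admit many superconformal algebras, and only some of them are well represented among known AdS$_3$ vacua. Massive IIA supergravity is a good place to look for examples, because local solutions can be glued along D8 branes into infinite families. This has been done for small $\mathcal N=(4,0)$ supersymmetry [1] and for $\mathcal N=(6,0)$ [2,3]. In the second case the geometry is AdS$_3\times\mathbb{CP}^3$ foliated over an interval, and it is determined by a cubic polynomial.

Ramírez and Zacarías [4] deformed both families by TsT transformations [5] and described the resulting G-structures. From the $\mathcal N=(6,0)$ solutions they obtained a new class with $\mathcal N=(2,0)$. A squashing of $\mathbb{CP}^3$ that preserves $\mathfrak{osp}(5|2)$ is also known [2]. Both operations leave a subalgebra of $\mathfrak{osp}(6|2)$.

In this work we construct a deformation that changes the superalgebra itself. It turns $\mathfrak{osp}(4|2)\subset\mathfrak{osp}(6|2)$ into $\mathfrak d(2,1;\gamma)$, and it applies to every $\mathcal N=(6,0)$ solution of [2]. It preserves twice the supersymmetry of the corresponding solutions in [4]. Combined with TsT, it also gives a larger $\mathcal N=(2,0)$ family that contains theirs. The deformation comes from a scaling property of a new class of IIB solutions, in which no isometry is required beyond those of AdS$_3\times$S$^2\times$S$^2$.

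The closest precedent is the work of Bachas, D'Hoker, Estes and Krym [6]. They found that half-BPS AdS$_3\times$S$^3\times$S$^3$ solutions of M-theory come in families labelled by $\gamma$. Their construction has sixteen supercharges and cannot accommodate a Romans mass. The massless limit of our IIA solutions lifts to their ansatz, so the new IIA solutions are the massive ones. Other backgrounds with large $\mathcal N=(4,0)$ supersymmetry appear in [7,8], including massive solutions on S$^3\times$S$^3$ times an interval.

Our method builds on two ideas from the study of quarter-BPS brane intersections. One is that such intersections are governed by a single nonlinear equation [9,10]. The other is that AdS solutions are its scale-invariant solutions, with $\gamma$ fixed by the scaling exponents [10,11,12]. We extend both to one-eighth-BPS backgrounds with the charges of the brane boxes of [13]. Particular near-horizon limits of brane boxes were found in [14].

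Section 2 reviews the seed solutions, and section 3 states the new ones. Section 4 derives them, identifies the superalgebra, and treats their global structure and D8 sources. Section 5 lists open problems. Appendix A verifies the SU(5)-structure equations, and Appendix B gives the T-duality of the RR fluxes.

## 2 AdS$_3$ solutions with $\mathcal N=(6,0)$ supersymmetry

### 2.1 The seed solutions

We write AdS$_3$ backgrounds in string frame as
$$ds^2=e^{2A}ds^2(\mathrm{AdS}_3)+ds^2(M_7),\qquad F=f+e^{3A}\mathrm{vol}(\mathrm{AdS}_3)\wedge\star_7\lambda(f),$$
where $\lambda(X_n)=(-1)^{[n/2]}X_n$. The magnetic polyform $f$ therefore fixes the RR sector.

Let $h(\rho)$ be a polynomial of degree at most three, on an interval where $h$, $h''$ and $\Delta=2hh''-h'^2$ are positive. The solutions of [2] are
$$
\begin{aligned}
\frac{ds^2}{2\pi}&=\frac{h}{\sqrt\Delta}ds^2(\mathrm{AdS}_3)+\sqrt\Delta\Big[\frac{d\rho^2}{4h}+\frac{2}{h''}ds^2(\mathbb{CP}^3)\Big],\qquad e^{-\Phi}=\frac{(h'')^{3/2}}{2\sqrt\pi\,\Delta^{1/4}},\\
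B&=b-4\pi(\rho-k)J,\qquad b=4\pi\frac{h'}{h''}J,\\
f&=e^{b}\wedge\Big(-\frac{h'''}{2\pi}+2h''J-8\pi h'J^2+32\pi^2hJ^3\Big).
\end{aligned}\tag{2.1}
$$
Here $J$ is the Kähler form and $k$ labels large gauge transformations. Global solutions have $h$ piecewise cubic, with $h,h',h''$ continuous and D8 branes where $h'''$ jumps.

### 2.2 The supersymmetry that TsT can preserve

A TsT transformation retains the Killing spinors that are invariant under the two-torus used [4,5]. The spinors of (2.1) form the $\mathbf 6$ of SO(6), with weights $\pm e_1,\pm e_2,\pm e_3$. The annihilator of a two-plane in the Cartan algebra is a line, so it contains at most one of these pairs. Composing several transformations in the Cartan torus does not help, since every bivector in three dimensions is decomposable.

Thus the $\mathcal N=(2,0)$ of [4] is the most that this method allows.

## 3 New supersymmetric AdS$_3$ solutions

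Throughout, $p$ and $q$ are positive constants with $p+q=1$, and $\gamma=q/p$. We write $\mathrm{vol}_i$ for the volume form of the unit sphere S$^2_i$.

### 3.1 A deformation preserving large $\mathcal N=(4,0)$ in massive IIA

Take $h$ as in section 2 and two positive constants $n_1,n_2$. Set
$$p=\frac{n_2^2}{n_1^2+n_2^2},\qquad q=\frac{n_1^2}{n_1^2+n_2^2},\qquad \kappa_1=\cos^2\xi,\qquad \kappa_2=\sin^2\xi ,$$
and define the functions
$$\Theta=n_2^2\kappa_1+n_1^2\kappa_2,\qquad \Lambda_i=\Theta\Delta+n_i^2h'^2,\qquad \lambda_i=\frac{2n_i^2hh''}{\Lambda_i}.\tag{3.1}$$
We also need the forms
$$
\begin{aligned}
D\psi&=d\psi+n_1\eta_1+n_2\eta_2,\qquad d\eta_i=-\mathrm{vol}_i,\\
J&=\tfrac14\big(d\kappa_1\wedge D\psi-n_1\kappa_1\mathrm{vol}_1+n_2\kappa_2\mathrm{vol}_2\big),\qquad dJ=0,\\
\varpi&=(n_1^2-n_2^2)\frac{\kappa_1\kappa_2}{\Theta}D\psi,\qquad \tilde J=J-\tfrac14d\varpi .
\end{aligned}\tag{3.2}
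$$
The deformed NS sector is
$$
\begin{aligned}
\frac{ds^2}{2\pi\sqrt\Theta}&=\frac{4pq\,h}{\sqrt\Delta}ds^2(\mathrm{AdS}_3)+\sqrt\Delta\Big[\frac{d\rho^2}{4h}+\frac{2}{h''}ds_6^2\Big],\\
ds_6^2&=d\xi^2+\frac{\lambda_1\kappa_1}{4}ds^2(\mathrm S_1^2)+\frac{\lambda_2\kappa_2}{4}ds^2(\mathrm S_2^2)+\frac{\kappa_1\kappa_2}{4\Theta}D\psi^2,\\
e^{-\Phi}&=\frac{n_1n_2\,(h'')^{3/2}}{2\sqrt{\pi\lambda_1\lambda_2}\;\Theta^{3/4}\Delta^{1/4}},\qquad B=b-4\pi(\rho-k)J,\\
b&=\pi\frac{h'}{h''}\big(d\kappa_1\wedge D\psi-n_1\lambda_1\kappa_1\mathrm{vol}_1+n_2\lambda_2\kappa_2\mathrm{vol}_2\big).
\end{aligned}\tag{3.3}
$$
The magnetic RR fluxes are $f=e^b\wedge\mathfrak f$, where
$$
\begin{aligned}
\mathfrak f_0&=-\frac{h'''}{2\pi},&\mathfrak f_2&=2h''J-d\Big(\frac{h'^2}{4h}\varpi\Big),\\
\mathfrak f_4&=-8\pi h'J\wedge\tilde J+\frac{\pi\Delta}{h}d\rho\wedge J\wedge\varpi,\qquad&\mathfrak f_6&=32\pi^2h\,J^2\wedge\tilde J .
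\end{aligned}\tag{3.4}
$$

Our main result is the following.

*For all $n_1,n_2>0$, the fields (3.3)–(3.4) solve massive IIA supergravity and preserve $\mathcal N=(4,0)$ supersymmetry, with superalgebra $\mathfrak d(2,1;\gamma)$ and $\gamma=n_1^2/n_2^2$.*

For $n_1=n_2=1$ we have $\Theta=\lambda_i=1$ and $\varpi=0$, and we recover (2.1) in the parametrisation of [3].

The Killing spinors transform in the $(\mathbf 2,\mathbf 2)$ of the isometries of the spheres, and they are invariant under $\partial_\psi$. Half of them are also invariant under the difference of the two azimuthal rotations. A TsT transformation along this difference and $\partial_\psi$ therefore gives an $\mathcal N=(2,0)$ solution for every $(n_1,n_2)$. At $n_1=n_2=1$ this torus is conjugate in SO(6) to the one used in [4], so the $\mathcal N=(2,0)$ solutions of [4] are a special case.

### 3.2 A class in IIB governed by a Monge–Ampère equation

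Let $Z^a$, $W_a$ ($a=1,2$) and $r_1,r_2>0$ be functions on a three-manifold $M_3$ such that
$$dW_a\wedge dZ^a+dr_1\wedge dr_2=0,\tag{3.5}$$
$$p\,d\ln r_1\wedge dZ^1\wedge dZ^2+q\,d\ln r_2\wedge dW_1\wedge dW_2=0,\tag{3.6}$$
$$g_3\equiv dW_a\,dZ^a-dr_1\,dr_2\quad\text{is positive definite}.\tag{3.7}$$
By (3.7), both $(Z^a,r_1)$ and $(W_a,r_2)$ are local coordinates. By (3.5), locally $W_adZ^a-r_2dr_1=d\mathcal K$ for a function $\mathcal K(Z^1,Z^2,r_1)$. Then $g_3$ is the Hessian of $\mathcal K$, and the system is equivalent to
$$\gamma\,\det\mathrm{Hess}\,\mathcal K=-\frac{1}{r_1}\frac{\partial\mathcal K}{\partial r_1},\qquad \mathrm{Hess}\,\mathcal K>0 .\tag{3.8}$$

To write the fields, set $Y=r_1r_2$ and $\tau=q\ln r_1-p\ln r_2$. With a subscript indicating what is held fixed, define
$$
\begin{aligned}
N_1&=-qY(\partial_\tau\ln r_2)_W,&N_2&=pY(\partial_\tau\ln r_1)_Z,&T_{ab}&=\Big(\frac{\partial W_a}{\partial Z^b}\Big)_\tau,\\
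U^a&=q(\partial_\tau Z^a)_W-Z^a,\quad&V_a&=-p(\partial_\tau W_a)_Z-W_a .
\end{aligned}\tag{3.9}
$$
At fixed $Z$, or at fixed $W$, (3.7) forces $r_1$ and $r_2$ to vary in opposite senses. Hence $(Z^a,\tau)$ and $(W_a,\tau)$ are coordinates, and $N_1,N_2>0$. At fixed $\tau$ they vary in the same sense, so $T_{ab}dZ^adZ^b=g_3+dr_1dr_2$ is positive. The matrix $T_{ab}$ is symmetric by (3.5).

*Every solution of (3.5)–(3.7) gives the following solution of IIB supergravity, with superalgebra $\mathfrak d(2,1;\gamma)$:*
$$
\begin{aligned}
ds^2&=\frac{e^{\Phi/2}}{(N_1N_2)^{1/4}}\Big[4pqY\,ds^2(\mathrm{AdS}_3)+N_1ds^2(\mathrm S_1^2)+N_2ds^2(\mathrm S_2^2)+g_3\Big],\\
e^{\Phi}&=\frac{T_{22}}{\sqrt{\det T}},\qquad C_0=\frac{T_{12}}{T_{22}},\\
B&=U^1\mathrm{vol}_1+V_2\mathrm{vol}_2,\qquad C_2=-U^2\mathrm{vol}_1+V_1\mathrm{vol}_2,\\
F_1&=dC_0,\qquad F_3=dC_2-C_0dB,\qquad F_5=(1+\star)f_5,\\
f_5&=\big[d(\mathcal K+Z^aV_a+\gamma N_2)+U^adV_a\big]\wedge\mathrm{vol}_1\wedge\mathrm{vol}_2 .
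\end{aligned}\tag{3.10}
$$

The deformation is the map
$$(Z^a,r_1)\to n_1(Z^a,r_1),\qquad (W_a,r_2)\to n_2(W_a,r_2).\tag{3.11}$$
It preserves (3.5) and (3.7), and it turns a solution of (3.6) with $\gamma=1$ into one with $\gamma=n_1^2/n_2^2$. Every solution in the class thus belongs to a family covering all $\gamma>0$. The supergravity fields change nonlinearly, because $\tau$ depends on $\gamma$.

### 3.3 Deformations of AdS$_4$ solutions

The class contains many solutions with no further isometry. Let $a_1,a_2$ be positive harmonic functions on a domain of $\mathbb R^2$, with $\nabla a_1\cdot\nabla a_2<0$. Define their conjugates by $d\tilde a_i=\star_2da_i$, and take
$$r_i=a_i\cosh s,\qquad Z^a=(\tilde a_2,\ a_1\sinh s),\qquad W_a=(-\tilde a_1,\ a_2\sinh s).$$
Equation (3.5) reduces to $d\tilde a_1\wedge d\tilde a_2=da_1\wedge da_2$. For $\gamma=1$, (3.6) reduces to $d\tilde a_1\wedge da_2=d\tilde a_2\wedge da_1$. Both hold identically, and
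$$g_3=a_1a_2\,(ds)^2-(\nabla a_1\cdot\nabla a_2)\,g_{\mathbb R^2}>0 .$$
At $\gamma=1$ the coordinate $s$ combines with AdS$_3$ into AdS$_4$, and the metric is that of the half-BPS solutions of [15]. The map (3.11) deforms each of these, locally, to an AdS$_3$ solution with any $\gamma>0$.

## 4 G-structures and supersymmetry

We first construct static solutions in eleven dimensions and dualise them to Mink$_2$ solutions of IIB. Their scale-invariant members are (3.10). One more T-duality gives (3.3)–(3.4).

### 4.1 Solutions with SU(5)-structure in eleven dimensions

Let $\mathcal P(z^a,x^i,y^j)$ be a function on a domain of $\mathbb R^2\times\mathbb R^3\times\mathbb R^3$. Assume that $\mathcal P_{ab}=\partial_a\partial_b\mathcal P$ is positive definite, with inverse $\mathcal P^{ab}$ and determinant $\mathcal D$. Define
$$
\begin{aligned}
w_a&=\partial_a\mathcal P,\qquad u^a_i=-\mathcal P^{ab}\partial_{x^i}w_b,\qquad v_{aj}=\partial_{y^j}w_a,\\
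Dz^a&=dz^a-u_i^adx^i,\qquad Dw_a=dw_a-v_{aj}dy^j=\mathcal P_{ab}Dz^b,\\
\mathcal H_1&=\nabla_x^2\mathcal P-\mathcal P_{ab}u^a_iu^b_i,\qquad \mathcal H_2=-\nabla_y^2\mathcal P,\qquad\mathcal H=\sqrt{\mathcal H_1\mathcal H_2}.
\end{aligned}\tag{4.1}
$$
Equivalently, $u^a_i=\partial_{x^i}z^a$ and $\mathcal H_1=\nabla^2_x(\mathcal P-z^aw_a)$, with both derivatives taken at fixed $w$. We impose the single equation
$$\mathcal H_2=\mathcal D\,\mathcal H_1,\tag{4.2}$$
with $\mathcal H_i>0$. For $\mathcal P=\frac12(z^1)^2-G_0(z^2,x,y)$ this is the D3-D5-NS5 equation of [9,11].

Write $\hat x^i=\frac12\epsilon_{ijk}dx^j\wedge dx^k$, and similarly $\hat y^j$. We claim that the following fields solve eleven-dimensional supergravity with four supersymmetries:
$$
\begin{aligned}
ds^2_{11}&=\mathcal H^{-2/3}\big[-dt^2+\mathcal P_{ab}Dz^aDz^b+\mathcal H_1(d\vec x^{\,2}+\mathcal P_{ab}d\theta^ad\theta^b)+\mathcal H_2\,d\vec y^{\,2}\big],\\
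F^{(11)}&=dt\wedge d\nu+G,\qquad G=d\theta^a\wedge d\mathcal B_a,\\
\nu&=\frac{Dz^1\wedge Dz^2}{\mathcal H_1},\qquad \mathcal B_a=v_{aj}\hat y^j-\epsilon_{ab}u^b_i\hat x^i .
\end{aligned}\tag{4.3}
$$

We use the theorem of Gauntlett and Pakis [16]. Consider a spinor with bilinears $(K,\Xi,\Sigma)$ of degrees 1, 2 and 5, where $K$ is timelike. It is a Killing spinor if and only if $K$ is a Killing vector and
$$d\Xi=\iota_KF^{(11)},\qquad d\Sigma=\iota_K{\star}F^{(11)}-\Xi\wedge F^{(11)},\qquad dK=\tfrac23\iota_\Xi F^{(11)}+\tfrac13\iota_\Sigma{\star}F^{(11)} .$$
If the Bianchi identity and the Maxwell equation also hold, so do Einstein's equations.

Take $K=\partial_t$. The other bilinears then have the form
$$\Xi=\mathcal H^{-1/3}\mathcal J,\qquad \Sigma=\tfrac12dt\wedge\Xi^2+\chi,\qquad \chi=\mathcal H^{-1/3}\mathrm{Re}\,\Omega_5,$$
where $(\mathcal J,\Omega_5)$ is an SU(5)-structure on the spatial slices. For $F^{(11)}=dt\wedge d\Xi+G$ the conditions reduce to
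$$\mathcal H^{1/3}d\chi=\star_{10}G-\mathcal J\wedge G,\tag{4.4}$$
$$\mathcal H^{1/3}\chi\wedge G=-2\star_{10}\big(d\ln\mathcal H+\mathcal H^{1/3}\mathcal J\lrcorner\,d\Xi\big),\tag{4.5}$$
$$2\mathcal J\wedge\star_{10}G=\mathcal J^2\wedge G.\tag{4.6}$$
Here $\alpha\wedge\star_{10}\alpha=|\alpha|^2\mathcal J^5/5!$. The last two equations are the mixed and the purely spatial parts of the equation for $dK$.

The structure that solves them is
$$
\begin{aligned}
\Xi&=\nu-d\theta^1\wedge d\theta^2+dx^i\wedge dy^i,\\
\chi&=\omega_w\wedge\big(\mathcal D^{-1}d^3x-dx^k\wedge\hat y^k\big)+\omega_z\wedge\big(\hat x^k\wedge dy^k-\mathcal D\,d^3y\big),\\
\omega_w&=Dw_a\wedge d\theta^a,\qquad \omega_z=\epsilon_{ab}Dz^a\wedge d\theta^b .
\end{aligned}\tag{4.7}
$$
The Bianchi identity is manifest. Appendix A verifies (4.4)–(4.6) and the Maxwell equation.

A constant SO(3) rotation of the $dy^i$ in (4.7) gives another solution of these equations with the same fields (4.3). The corresponding spinors form an orbit of the unit quaternions generated by $\Gamma_{y^iy^j}$, so they span four real dimensions. Rotating $dx^i$ and $dy^i$ together leaves (4.7) unchanged. The four spinors therefore form a $(\mathbf 2,\mathbf 2)$ of the two groups of frame rotations.

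The spinors do not depend on $\theta^a$. They survive reduction on $\theta^2$ and T-duality on $\theta^1$ [17], which give the IIB solution
$$
\begin{aligned}
ds^2&=e^{\Phi/2}\mathcal H^{-1/2}\big[ds^2(\mathrm{Mink}_2)+\mathcal P_{ab}Dz^aDz^b+\mathcal H_1d\vec x^{\,2}+\mathcal H_2d\vec y^{\,2}\big],\\
e^\Phi&=\frac{\mathcal P_{22}}{\sqrt{\mathcal D}},\qquad C_0=\frac{\mathcal P_{12}}{\mathcal P_{22}},\qquad B=\mathcal B_2,\qquad C_2=\mathcal B_1,\\
F_5&=(1+\star)f_5,\qquad f_5=\big[d(\partial_{x^i}\partial_{y^j}\mathcal P)+u^a_i\,dv_{aj}\big]\wedge\hat x^i\wedge\hat y^j .
\end{aligned}\tag{4.8}
$$
The first two terms of $\Xi$ are common to all four spinors. They impose the projections of M2 branes along the $z$-plane and along the $\theta$-torus. In IIB these become the projection of a D3 brane along Mink$_2$ and the $z$-plane, and a fixed chirality on Mink$_2$.

### 4.2 The AdS$_3$ solutions in IIB

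Given a solution of (3.5)–(3.7), introduce a coordinate $\mu>0$ and set
$$|x|=\mu^{2p}r_1,\qquad|y|=\mu^{2q}r_2,\qquad z^a=\frac{Z^a}{|x|},\qquad\mathcal P=\frac{\mathcal K+pY}{|x||y|}.\tag{4.9}$$
With $\varrho_1=\ln|x|$ and $\varrho_2=\ln|y|$ we have
$$\tau=q\varrho_1-p\varrho_2,\qquad d(\mathcal K+pY)=W_adZ^a-Yd\tau .$$
Hence $w_a=W_a/|y|$ and $\mathcal P_{ab}=|x|T_{ab}/|y|$.

For a radial function $g$ on $\mathbb R^3$, $\nabla_y^2(g/|y|)=(\partial_{\varrho_2}^2-\partial_{\varrho_2})g/|y|^3$. Apply this to $\mathcal P$ at fixed $z$, and apply its analogue in $x$ to $\mathcal P-z^aw_a$ at fixed $w$. Since $\tau+p\ln Y=\ln r_1$ and $\tau-q\ln Y=-\ln r_2$, we obtain
$$\mathcal H_2=\frac{p\,[Y+p(\partial_\tau Y)_Z]}{|x||y|^3}=\frac{N_2}{|x||y|^3},\qquad \mathcal H_1=\frac{q\,[Y-q(\partial_\tau Y)_W]}{|x|^3|y|}=\frac{N_1}{|x|^3|y|}.\tag{4.10}$$
Equation (4.2) becomes $N_2=N_1\det T$. After multiplication by $d\tau\wedge dZ^1\wedge dZ^2/Y$, this is exactly (3.6).

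To exhibit AdS$_3$, consider the tensor
$$\mathcal G=dW_a\otimes dZ^a-q\,dY\otimes d\varrho_1-p\,d\varrho_2\otimes dY+Y(q\,d\varrho_1^2+p\,d\varrho_2^2).$$
It is symmetric by (3.5). Let $\mathcal X=\partial_{\varrho_1}$ at fixed $(W,\varrho_2)$, and $\mathcal Y=\partial_{\varrho_2}$ at fixed $(Z,\varrho_1)$. Both are annihilated by $Dz^a$. From (4.10),
$$\mathcal G(\mathcal X,\cdot)=N_1d\varrho_1,\qquad \mathcal G(\cdot,\mathcal Y)=N_2d\varrho_2 .$$
At fixed $\varrho_1,\varrho_2$ the tensor restricts to $T_{ab}dZ^adZ^b$. Therefore
$$\mathcal G=|x||y|\big(\mathcal P_{ab}Dz^aDz^b+\mathcal H_1d|x|^2+\mathcal H_2d|y|^2\big).$$
Substituting (4.9) directly into the definition of $\mathcal G$ gives instead
$$\mathcal G=g_3+4pqY\,\frac{d\mu^2}{\mu^2}.$$
We also have $\mathcal H^{-1/2}=|x||y|(N_1N_2)^{-1/4}$ and $|x||y|=\mu^2Y$. The metric (4.8) is thus the metric (3.10), after a constant rescaling of Mink$_2$.

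For the fluxes, $u_i^a\hat x^i=U^a\mathrm{vol}_1$ and $v_{aj}\hat y^j=V_a\mathrm{vol}_2$. Moreover $|y|^2\partial_{|y|}\mathcal P=-\mathcal K/|x|$, and one more derivative gives
$$|x|^2|y|^2\,\partial_{|x|}\partial_{|y|}\mathcal P=\mathcal K+Z^aV_a+\gamma N_2 .$$
This yields the remaining fields of (3.10). All of them respect the isometries of AdS$_3$.

### 4.3 The superconformal algebra

The four Killing spinors $\epsilon_I$ are translation invariant, have one chirality on Mink$_2$, and scale as $\mu^{1/2}$. Their Lie derivatives along a special conformal isometry are four more Killing spinors. At the origin of Mink$_2$ these are $\tilde\epsilon_I\propto\mu^{-1}\Gamma_0\Gamma_n\epsilon_I$, where $n$ is the unit vector along $\mu\partial_\mu$. The solutions therefore have $\mathcal N=(4,0)$ supersymmetry.

To identify the algebra, consider the Killing vector bilinear in $\epsilon_I$ and $\tilde\epsilon_J$. At the origin of Mink$_2$ it is proportional to
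$$\delta_{IJ}(\mu\partial_\mu)^m+\big(\hat\epsilon_I^T\Gamma^{m}{}_{l}\,\hat\epsilon_J\big)(\mu\partial_\mu)^l .$$
Here the $\hat\epsilon_I$ are orthonormal, $m,l$ run over the eight directions transverse to Mink$_2$, and we sum over the IIB doublet.

The two-form in brackets is antisymmetric in $I,J$, so it lies in $(\mathbf 3,\mathbf 1)\oplus(\mathbf 1,\mathbf 3)$. This excludes $xy$ and $zz$ components. The $xz$ and $yz$ components vanish because their gamma matrices anticommute with the D3 projection. The remaining $xx$ and $yy$ components are the generators of the two SU(2) groups, namely the 't Hooft matrices $\eta^k$ and $\bar\eta^k$.

By (4.9), $\mu\partial_\mu$ has components $2p\,x^i$ and $2q\,y^j$. Up to sign conventions for the rotation generators $\ell^{(i)}_k$ of S$^2_i$, we conclude that
$$\{Q_I,S_J\}\ \propto\ \delta_{IJ}\,\mu\partial_\mu+2p\,\eta^k_{IJ}\,\ell_k^{(1)}+2q\,\bar\eta^k_{IJ}\,\ell^{(2)}_k .$$
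This is the anticommutator of $\mathfrak d(2,1;\gamma)$ with $\gamma=q/p$. The statement of section 3.2 follows.

### 4.4 The solution in massive IIA

Take coordinates $(\phi_1,\phi_2,\xi)$ on $M_3$, and set $\rho=\phi_2-\phi_1$. With $h=h(\rho)$, choose
$$
\begin{aligned}
r_1&=n_1\sqrt{2h}\,\kappa_1,&Z^1&=n_1\phi_1,&Z^2&=n_1\big(h'\kappa_1-\tfrac12h'''\phi_1^2\big),\\
r_2&=n_2\sqrt{2h}\,\kappa_2,\quad&W_2&=n_2\phi_2,\quad&W_1&=n_2\big(h'\kappa_1+h''\phi_1+\tfrac12h'''\phi_1^2\big).
\end{aligned}\tag{4.11}
$$
Define $\sigma_i=d(h'\kappa_i)$ and $D\phi=d\phi_1+\sigma_1/h''=d\phi_2-\sigma_2/h''$. Because $h'''$ is constant,
$$dZ^2=n_1(\sigma_1-h'''\phi_1d\phi_1),\qquad dW_1=n_2(h''D\phi+h'''\phi_1d\phi_2).$$
It follows that $dW_a\wedge dZ^a=n_1n_2h'\,d\rho\wedge d\kappa_1=-dr_1\wedge dr_2$, which is (3.5).

Next we have
$$dZ^1\wedge dZ^2=n_1^2\,d\phi_1\wedge\sigma_1,\qquad dW_1\wedge dW_2=n_2^2\,d\phi_2\wedge\sigma_2,\qquad d\ln r_i\wedge\sigma_i=-\frac{\Delta}{2h}d\rho\wedge d\kappa_i ,$$
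with no sum over $i$. Since $pn_1^2=qn_2^2$ and $d\kappa_1=-d\kappa_2$, (3.6) holds. Finally, (3.7) holds because
$$g_3=n_1n_2\Big[h''D\phi^2+\kappa_1\kappa_2\Delta\Big(\frac{d\rho^2}{2h}+\frac{4d\xi^2}{h''}\Big)\Big].$$

To evaluate (3.9), introduce
$$\alpha_1=\frac{\kappa_1\Lambda_2}{2h\Theta},\qquad\alpha_2=\frac{\kappa_2\Lambda_1}{2h\Theta},\qquad\beta=(n_1^2+n_2^2)\frac{h'\kappa_1\kappa_2}{\Theta},\qquad m_i=\lambda_i\kappa_i\frac{h'}{h''}.$$
These satisfy
$$\alpha_1+\alpha_2=h'',\qquad\alpha_2m_1=q\beta,\qquad\alpha_1m_2=p\beta,\qquad\sigma_1=\alpha_1d\rho+\beta\,d\tau .\tag{4.12}$$
Fixed $Z$ means $d\phi_1=\sigma_1=0$, so $-p(\partial_\tau\phi_2)_Z=m_2$. Fixed $W$ means $d\phi_2=\sigma_2=0$, so $q(\partial_\tau\phi_1)_W=-m_1$. At fixed $\tau$, $dW_adZ^a=n_1n_2(\alpha_2d\phi_1^2+\alpha_1d\phi_2^2)$. These three facts give
$$
\begin{aligned}
N_i&=\frac{n_i^2\kappa_iY\Delta}{\Lambda_i},\qquad e^{-2\Phi}=\alpha_1\alpha_2,\qquad C_0=\alpha_1+h'''\phi_1,\\
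U^1&=-n_1(m_1+\phi_1),\qquad U^2=n_1(h''+h'''\phi_1)m_1-Z^2,\\
V_2&=n_2(m_2-\phi_2),\qquad\ \ \ V_1=n_2h'''\phi_1m_2-W_1 .
\end{aligned}\tag{4.13}
$$
The IIB metric is then
$$ds^2=\sqrt{\frac\Theta\Delta}\Big[8pq\,h\,ds^2(\mathrm{AdS}_3)+\frac{\Delta}{2h}d\rho^2+\frac{\Delta}{h''}\Big(4d\xi^2+\sum_i\lambda_i\kappa_i\,ds^2(\mathrm S^2_i)\Big)+\frac{h''}{\kappa_1\kappa_2}D\phi^2\Big].\tag{4.14}$$

The shift $\phi_i\to\phi_i+\epsilon$ preserves the metric, the dilaton and all field strengths. It moves $C_0$ by the constant $\epsilon h'''$.

The shift also preserves the Killing spinors. It fixes $x^i$, $y^j$, $Dz^1$ and $Dw_2$, and sends $Dz^2\to Dz^2-\epsilon h'''Dz^1$. Together with $\theta^2\to\theta^2-\epsilon h'''\theta^1$, which is the axion shift in IIB, it therefore leaves (4.7) invariant.

Massive T-duality along this direction [17] thus gives a IIA solution with all eight supersymmetries. Appendix B shows that it is (3.3)–(3.4), which proves the statement of section 3.1.

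### 4.5 Charges and supersymmetric branes after deformation

**Topology.** Let $n_1,n_2$ be coprime integers, with $\psi\sim\psi+4\pi$ and $0\le\xi\le\pi/2$. Near $\xi=0$ we have $\Theta=n_2^2+O(\xi^2)$ and $\lambda_2=1+O(\xi^2)$. The directions transverse to S$^2_1$ then have the leading metric
$$d\xi^2+\tfrac14\xi^2\big[ds^2(\mathrm S_2^2)+n_2^{-2}D\psi^2\big],$$
which is $\mathbb C^2/\mathbb Z_{n_2}$.

On the covering space, $\kappa_2$, $\kappa_2D\psi$ and $\kappa_2^2\mathrm{vol}_2$ are smooth, and $4J=-d(\kappa_2D\psi)-n_1\mathrm{vol}_1$. Hence all the fields are smooth in the orbifold sense. The same argument at $\xi=\pi/2$ gives $\mathbb C^2/\mathbb Z_{n_1}$.

Write $\psi=n_1\psi_1+n_2\psi_2$ in terms of the Hopf angles of two three-spheres. This identifies each slice of constant $\rho$ with S$^7/\mathrm U(1)=\mathbb{WCP}^3_{[n_1,n_1,n_2,n_2]}$. Its only singularities are the two A-type loci just found, which describe coincident KK monopoles. The level sets of $\xi$ are simply connected, so the Killing spinors are single valued.

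**Page charges.** The Page flux is $\hat f=e^{-B}\wedge f=e^{4\pi(\rho-k)J}\wedge\mathfrak f$. On a slice of constant $\rho$, every term in it that contains $\varpi$ is exact. Write
$$h=Q_2-Q_4(\rho-k)+\tfrac12Q_6(\rho-k)^2-\tfrac16Q_8(\rho-k)^3 .$$
Then
$$2\pi F_0=Q_8,\qquad[\hat f_2]=2Q_6[J],\qquad[\hat f_4]=8\pi Q_4[J]^2,\qquad[\hat f_6]=32\pi^2Q_2[J]^3 .$$
From (3.2), up to orientation, the periods are as follows.

- $J/\pi$ integrates to $1$ on the $(\xi,\psi)$ sphere, and to $n_1$ and $n_2$ on the spheres at the two ends of the $\xi$ interval.
- $J^2/\pi^2$ integrates to $n_i$ on the four-cycle spanned by $\xi$, $\psi$ and S$^2_i$.
- $J^3/\pi^3$ integrates to $n_1n_2$.

The D8, D6, D4 and D2 charges are thus $Q_8$, $Q_6$, $n_iQ_4$ and $n_1n_2Q_2$. They are integers whenever the charges of the seed are. The shift $k\to k+1$ remains a large gauge transformation.

**D8 sources.** Let $h'''$ jump at $\rho=k$, with $h,h',h''$ continuous, and denote jumps by $\delta$. The NS fields and the Killing spinors depend only on $h,h',h''$, so they are continuous. In (3.4) only $\mathfrak f_0$ contains $h'''$. Hence $\delta f=\delta F_0\,e^{B}$, which is the source of D8 branes on AdS$_3\times\mathbb{WCP}^3$ with no worldvolume flux.

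From (3.3), on the slice,
$$\det(1+g^{-1}b)=\frac{2hh''\Lambda_1\Lambda_2}{\Theta^2\Delta^3},\qquad\delta A'=-\frac{h\,\delta h'''}{2\Delta}.$$
Therefore
$$\frac{\delta A'}{\sqrt{g_{\rho\rho}}}=\frac14e^{\Phi}\,\delta F_0\,\sqrt{\det(1+g^{-1}b)} .\tag{4.15}$$
The gravitino equation along Mink$_2$ is algebraic and holds on both sides of the source. Its jump reads
$$\frac{\delta A'}{\sqrt{g_{\rho\rho}}}\,\Gamma_\rho\epsilon_1=\pm\frac14e^\Phi\delta F_0\;e^{b}\cdot\epsilon_2,$$
where $\epsilon_{1,2}$ are the two IIA spinors and the dot is Clifford multiplication. By (4.15) this is the D8 $\kappa$-symmetry projection. The sources thus preserve all of $\mathcal N=(4,0)$. Their tension has the same sign as in the seed, because $\delta A'$ does not depend on $n_i$.

**Central charge.** Each $1/\lambda_i$ is a weighted mean of $1$ and $\Theta/n_i^2$. So $\Theta$ and $\lambda_i$ are bounded above and below by positive constants. An interval of finite proper length therefore stays finite under the deformation, and the warp factors keep their power laws at its ends.

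With $G_{10}=8\pi^6$, the holographic central charge is $c=\frac{3}{16\pi^6}\int e^{A-2\Phi}\mathrm{vol}(M_7)$. The functions $\Theta$ and $\lambda_i$ cancel in the integrand:
$$e^{A-2\Phi}\mathrm{vol}(M_7)=\frac{\pi^3n_1^3n_2^3}{n_1^2+n_2^2}\,\Delta\,\sin^3\xi\cos^3\xi\;d\rho\wedge d\xi\wedge d\psi\wedge\mathrm{vol}_1\wedge\mathrm{vol}_2 .$$
We find
$$c=\frac{n_1^3n_2^3}{n_1^2+n_2^2}\int d\rho\,\big(2hh''-h'^2\big).\tag{4.16}$$
For $n_1=n_2=1$ this is the result of [3].

## 5 Conclusions

We have shown that each $\mathcal N=(6,0)$ AdS$_3\times\mathbb{CP}^3$ solution is the $\gamma=1$ member of an explicit massive IIA family with superalgebra $\mathfrak d(2,1;\gamma)$. For $\gamma=n_1^2/n_2^2$, flux quantisation and the supersymmetry of interior D8 branes carry over from the seed. The same deformation acts on the whole IIB class defined by (3.8).

Several questions remain open. We have proved that (3.8) is sufficient for large $\mathcal N=(4,0)$ supersymmetry on AdS$_3\times$S$^2\times$S$^2$, but not that it is necessary. Our treatment of the charges omits the Freed–Witten and curvature shifts discussed in [3], and we have not analysed the singularities at the ends of the $\rho$ interval as brane sources. We have also not studied the solutions of section 3.3 globally. They may be related to uplifts of the four-dimensional Janus solutions of [18].

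Finally, the dual field theories are still to be identified. In the M2-brane theory, $\gamma$ has been related to a position-dependent mass [19]. A similar deformation of the defect theories of [3] is a natural candidate, and (4.16) would provide a test.

## A The SU(5)-structure equations

Let $\mathcal X_i=\partial_{x^i}$ at fixed $(w,y)$, and $\mathcal Y_j=\partial_{y^j}$ at fixed $(z,x)$. Together with $\partial_a$ these are dual to $(dx^i,dy^j,Dz^a)$. Define
$$L^{ab}_i=\mathcal X_i\mathcal P^{ab},\qquad M_{abj}=\mathcal Y_j\mathcal P_{ab},\qquad R^a_{ij}=\mathcal Y_ju^a_i .$$
Applying $[\mathcal Y_j,\mathcal X_i]=R^a_{ij}\partial_a$ to $w_b$ gives $\mathcal X_iv_{bj}=-\mathcal P_{ba}R^a_{ij}$. Hence
$$
\begin{aligned}
du^a_i&=L^{ab}_iDw_b+(\mathcal X_ku^a_i)dx^k+R^a_{ij}dy^j,&\mathcal X_iu^a_i&=-\mathcal P^{ab}\partial_b\mathcal H_1,\\
dv_{aj}&=M_{abj}Dz^b+(\mathcal Y_kv_{aj})dy^k-\mathcal P_{ab}R^b_{ij}dx^i,\qquad&\mathcal Y_jv_{aj}&=-\partial_a\mathcal H_2 .
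\end{aligned}\tag{A.1}
$$
The quantities $\mathcal X_ku^a_i$ and $\mathcal Y_kv_{aj}$ are symmetric in their three-dimensional indices.

**Reduction to a point.** For constants $c_1,c_2>0$ and $O\in\mathrm{SL}(2,\mathbb R)$, consider the transformation
$$x\to c_1x,\quad y\to c_2y,\quad z\to\frac{Oz}{\sqrt{c_1^3c_2}},\quad\theta\to\sqrt{c_1c_2}\,O\theta,\quad t\to\frac{t}{c_1c_2},\quad\mathcal P\to\frac{\mathcal P}{(c_1c_2)^2}.$$
It preserves (4.2) and (4.3), and multiplies $K$, $\Xi$ and $\Sigma$ by $c_1c_2$. It is therefore enough to check the equations at a point where $\mathcal P_{ab}=\delta_{ab}$ and $\mathcal H_1=\mathcal H_2=1$.

At that point write $e^a=Dz^a$ and $\vartheta^a=d\theta^a$. Abbreviate $dx^i,dy^j,d^3x,d^3y$ to $x^i,y^j,\mathbf x,\mathbf y$, and omit wedge signs. Then (4.7) is the canonical SU(5)-structure with
$$\Omega_5=(e^1+ie^2)(\vartheta^1-i\vartheta^2)\prod_{k=1}^3(x^k+iy^k),\qquad\frac{\mathcal J^5}{5!}=e^{12}\vartheta^{12}\mathbf x\mathbf y .$$

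Define the two-forms $\mathcal M_j=M_{abj}e^b\vartheta^a$ and $\mathcal L_i=\epsilon_{ab}L_i^{ac}e^c\vartheta^b$. Their traceless parts are anti-self-dual with respect to $-e^{12}\vartheta^{12}$, so their four-dimensional duals are
$$\mathcal M_j^*=(\mathrm{tr}M_j)\,\omega_w-\mathcal M_j,\qquad\mathcal L_i^*=(\mathrm{tr}L_i)\,\omega_z-\mathcal L_i .$$
From (A.1) and (4.2),
$$
\begin{aligned}
d\omega_w&=y^j\mathcal M_j+R^a_{ij}\vartheta^ax^iy^j,\qquad d\omega_z=x^i\mathcal L_i+\epsilon_{ab}R^a_{ij}\vartheta^bx^iy^j,\\
d\mathcal D&=d\mathcal H_2-d\mathcal H_1=(\mathrm{tr}M_j)y^j-(\mathrm{tr}L_i)x^i+\partial_a(\mathcal H_2-\mathcal H_1)e^a,\\
d\Xi&=d\nu=-\big[(\mathcal X_i\mathcal H_2)x^i+(\mathcal Y_j\mathcal H_1)y^j\big]e^{12}+\epsilon_{ab}R^a_{ij}x^iy^je^b .
\end{aligned}\tag{A.2}
$$

**Supersymmetry.** Both $G$ and $d\chi$ are linear in $M$, $L$, $\partial_a\mathcal H_2$, $\partial_a\mathcal H_1$ and $R^a$. The residual SO(2) lets us take $a=1$ in the last three. The table lists their contributions, with unit coefficient in the last three rows.

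| Term | $G$ | $\star_{10}G$ | $d\chi$ | $\chi\wedge G$ |
|---|---|---|---|---|
| $M_j$ | $-\mathcal M_j\hat y^j$ | $-\mathcal M_j^*y^j\mathbf x$ | $-\mathcal M_j^*y^j\mathbf x+\mathcal M_jx^j\mathbf y$ | $-(\mathrm{tr}M_j)\star_{10}y^j$ |
| $L_i$ | $-\mathcal L_i\hat x^i$ | $\mathcal L_i^*x^i\mathbf y$ | $\mathcal L_i^*x^i\mathbf y+\mathcal L_i\mathbf xy^i$ | $-(\mathrm{tr}L_i)\star_{10}x^i$ |
| $\partial_1\mathcal H_2$ | $-\vartheta^1\mathbf y$ | $-e^{12}\vartheta^2\mathbf x$ | $e^{12}(\vartheta^1\mathbf y-\vartheta^2\mathbf x)$ | $-\star_{10}e^1$ |
| $\partial_1\mathcal H_1$ | $-\vartheta^2\mathbf x$ | $-e^{12}\vartheta^1\mathbf y$ | $e^{12}(\vartheta^2\mathbf x-\vartheta^1\mathbf y)$ | $-\star_{10}e^1$ |
| $R^1_{ij}$ | $\vartheta^2\hat x^iy^j-\vartheta^1x^i\hat y^j$ | $e^{12}G$ | $\vartheta^1x^ix^j\mathbf y-\vartheta^2\mathbf xy^iy^j$ | $-2\delta_{ij}\star_{10}e^2$ |

With $\mathcal J=e^{12}-\vartheta^{12}+x^ky^k$, each row satisfies (4.4).

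Equations (A.2) also give
$$2(d\ln\mathcal H+\mathcal J\lrcorner\,d\Xi)=(\mathrm{tr}M_j)y^j+(\mathrm{tr}L_i)x^i+\partial_a(\mathcal H_1+\mathcal H_2)e^a+2\epsilon_{ab}R^a_{ii}e^b .$$
Comparison with the last column proves (4.5).

Equation (4.6) follows from (4.4). The form $d\chi$ has no $(3,3)$ part, so (4.4) forces the $(2,2)$ part of $G$ to be primitive. Thus $G=G_{\rm prim}+\mathcal J\wedge\zeta$, with $\zeta$ of type $(2,0)+(0,2)$. Both sides of (4.6) vanish on $G_{\rm prim}$. They agree on the second term because $\star_{10}(\mathcal J\wedge\zeta)=\frac12\mathcal J^2\wedge\zeta$.

**Maxwell equation.** Its components along $dt$ follow from $d^2\chi=0$ and (4.4). The remaining components read
$$d(\mathcal H^{1/3}\star_{10}d\nu)=\tfrac12G\wedge G.$$
From (A.2),
$$\star_{10}d\nu=\vartheta^{12}\big[-(\mathcal X_i\mathcal H_2)\hat x^i\mathbf y+(\mathcal Y_j\mathcal H_1)\mathbf x\hat y^j-R^a_{ij}e^a\hat x^i\hat y^j\big].$$
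Let $E_{ij}=d(\partial_{x^i}\partial_{y^j}\mathcal P)+u_i^adv_{aj}$. Differentiating (4.1) gives
$$E_{ij}(\mathcal Y_j)=-\mathcal X_i\mathcal H_2,\qquad E_{ij}(\mathcal X_i)=\mathcal Y_j\mathcal H_1,\qquad E_{ij}(\partial_a)=-\mathcal P_{ab}R^b_{ij}.$$
Hence $\mathcal H^{1/3}\star_{10}d\nu=d\theta^1\wedge d\theta^2\wedge f_5$ at every point, with $f_5$ as in (4.8). Finally,
$$df_5=du^a_i\wedge dv_{aj}\wedge\hat x^i\wedge\hat y^j=-d\mathcal B_1\wedge d\mathcal B_2,\qquad\tfrac12G\wedge G=-d\theta^1\wedge d\theta^2\wedge d\mathcal B_1\wedge d\mathcal B_2 .$$
The Maxwell equation is therefore satisfied.

## B T-duality and the RR fluxes

Set $o_i=n_i\mathrm{vol}_i$, so that $dD\psi=-o_1-o_2$. With $\phi=\phi_1+\rho\kappa_1$ we have
$$D\phi=d\phi+\mathcal A,\qquad \mathcal A=(h'/h''-\rho)\,d\kappa_1 .$$
The IIB two-form is $B=\phi\,dD\psi+B_\perp$, where $B_\perp=-(m_1-\rho\kappa_1)o_1+(m_2-\rho\kappa_2)o_2$.

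In these variables the T-duality rules [17] are
$$e^{2C}D\phi^2\to e^{-2C}D\psi^2,\qquad\Phi\to\Phi-C,\qquad B\to B_\perp+\mathcal A\wedge D\psi,$$
$$f_\perp+D\phi\wedge f_\parallel\ \to\ f_\parallel+D\psi\wedge f_\perp .$$
The dual two-form is $\bar b-4\rho J$, with $\bar b=(h'/h'')d\kappa_1\wedge D\psi-m_1o_1+m_2o_2$.

Inserting (4.13) into (3.10) gives the IIB fluxes
$$
\begin{aligned}
F_1={}&h'''D\phi+d\alpha_1-\frac{h'''}{h''}\sigma_1,\\
F_3={}&\Big[(\alpha_1-h'''m_1)D\phi-\alpha_2dm_1+\frac{\alpha_2\sigma_1-h'''m_1\sigma_2}{h''}\Big]\wedge o_1\\
&+\Big[(h'''m_2-\alpha_2)D\phi-\alpha_1dm_2+\frac{\alpha_1\sigma_2-h'''m_2\sigma_1}{h''}\Big]\wedge o_2,\\
f_5={}&\Big[-h'''m_1m_2\Big(D\phi-\frac{\sigma_1}{h''}\Big)+d\Big(\frac{2n_1^2h\kappa_1\kappa_2^2\Delta}{\Lambda_2}\Big)-2h\kappa_1\kappa_2\,d\ln r_1\\
&\quad+m_2\sigma_1-m_1\sigma_2+h''m_1dm_2\Big]\wedge o_1\wedge o_2 .
\end{aligned}
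$$
Apply the duality rule and multiply by $e^{-\bar b}$. Using (4.12), the resulting polyform $\bar{\mathfrak f}$ has components
$$
\begin{aligned}
\bar{\mathfrak f}_0={}&h''',\\
\bar{\mathfrak f}_2={}&\alpha_1o_1-\alpha_2o_2+(h'''\kappa_1d\rho-d\alpha_1)\wedge D\psi,\\
\bar{\mathfrak f}_4={}&-\beta\,o_1\wedge o_2+(q\,d\beta-h'd\kappa_1-\kappa_1\alpha_2d\rho)\wedge D\psi\wedge o_1\\
&+(p\,d\beta-h'd\kappa_2-\kappa_2\alpha_1d\rho)\wedge D\psi\wedge o_2,\\
\bar{\mathfrak f}_6={}&\Big[-d\Big(\frac{2n_1^2h\kappa_1\kappa_2^2\Delta}{\Lambda_2}+\alpha_2m_1m_2\Big)+2h\kappa_1\kappa_2\,d\ln r_1+\beta(q\kappa_2-p\kappa_1)d\rho\Big]\wedge D\psi\wedge o_1\wedge o_2 .
\end{aligned}
$$
The function differentiated in $\bar{\mathfrak f}_6$ equals $2n_1^2h\kappa_1\kappa_2^2/\Theta$. The $d\rho$ terms then cancel, and the square bracket becomes $2h\,[\kappa_2d\kappa_1-d(n_1^2\kappa_1\kappa_2^2/\Theta)]$.

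Now write $\varpi=\omega\,D\psi$. The function $\omega$ obeys
$$\alpha_1=h''\kappa_1-\frac{h'^2}{2h}\omega,\qquad q\beta=h'\kappa_1(\kappa_2+\omega),\qquad p\beta=h'\kappa_2(\kappa_1-\omega).$$
With these identities the components above combine into
$$\bar{\mathfrak f}=h'''-4h''J+d\Big(\frac{h'^2}{2h}\varpi\Big)+16h'J\wedge\tilde J-\frac{2\Delta}{h}d\rho\wedge J\wedge\varpi-64h\,J^2\wedge\tilde J .$$

It remains to use the scaling symmetry
$$(g,B)\to\pi(g,B),\qquad e^{-\Phi}\to\frac{e^{-\Phi}}{2\sqrt\pi},\qquad F_n\to-\frac{\pi^{n/2}}{2\pi}F_n ,$$
and to add the closed form $4\pi kJ$ to $B$. The dual of (4.13)–(4.14) then becomes (3.3)–(3.4).

## References

[1] Y. Lozano, N. T. Macpherson, C. Nunez and A. Ramírez, *AdS$_3$ solutions in massive IIA with small $\mathcal N=(4,0)$ supersymmetry*, arXiv:1908.09851.

[2] N. T. Macpherson and A. Ramírez, *AdS$_3$ vacua realising $\mathfrak{osp}(n|2)$ superconformal symmetry*, arXiv:2304.12207.

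[3] Y. Lozano, N. T. Macpherson, N. Petri and A. Ramírez, *Holographic ½-BPS surface defects in ABJM*, arXiv:2404.17469.

[4] A. Ramírez and S. Zacarías, *On deformations of AdS$_3$ solutions, supersymmetry and G-structures*, arXiv preprint, April 2025.

[5] O. Lunin and J. Maldacena, *Deforming field theories with U(1)×U(1) global symmetry and their gravity duals*, hep-th/0502086.

[6] C. Bachas, E. D'Hoker, J. Estes and D. Krym, *M-theory solutions invariant under $D(2,1;\gamma)\oplus D(2,1;\gamma)$*, arXiv:1312.5477.

[7] N. T. Macpherson, *Type II solutions on AdS$_3\times$S$^3\times$S$^3$ with large superconformal symmetry*, arXiv:1812.10172.

[8] Y. Lozano, N. T. Macpherson, J. Montero and E. Ó Colgáin, arXiv:1507.02659; Ö. Kelekci, Y. Lozano, J. Montero, E. Ó Colgáin and M. Park, arXiv:1602.02802.

[9] O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396; *Brane webs and 1/4-BPS geometries*, arXiv:0802.0735.

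[10] I. Bena, A. Houppe, D. Toulikas and N. P. Warner, *Maze topiary in supergravity*, arXiv:2312.02286.

[11] I. Bena, A. Bourget, R. Dulac, D. Toulikas and N. P. Warner, *Zooming out of AdS$_4\times$S$^2\times$S$^2$: the branes behind the CFT's*, arXiv:2603.15731.

[12] I. Bena, R. Dulac, D. Toulikas and N. P. Warner, *Scaling brane intersections: CFT's from multi-dimensional spikes*, arXiv:2612.23138; I. Bena et al., *Effervescent spikes in M-theory*, arXiv:2511.01963.

[13] A. Hanany and T. Okazaki, *(0,4) brane box models*, arXiv:1811.09117.

[14] F. Faedo, Y. Lozano and N. Petri, *New $\mathcal N=(0,4)$ AdS$_3$ near-horizons in Type IIB*, arXiv:2012.07148.

[15] E. D'Hoker, J. Estes and M. Gutperle, *Exact half-BPS Type IIB interface solutions I*, arXiv:0705.0022.

[16] J. P. Gauntlett and S. Pakis, *The geometry of D=11 Killing spinors*, hep-th/0212008; see also J. P. Gauntlett, J. B. Gutowski and S. Pakis, hep-th/0311112.

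[17] E. Bergshoeff, C. M. Hull and T. Ortín, hep-th/9504081; E. Bergshoeff, M. de Roo, M. B. Green, G. Papadopoulos and P. K. Townsend, hep-th/9601150; S. F. Hassan, hep-th/9907152; Ö. Kelekci, Y. Lozano, N. T. Macpherson and E. Ó Colgáin, arXiv:1409.7406.

[18] N. Bobev, K. Pilch and N. P. Warner, *Supersymmetric Janus solutions in four dimensions*, arXiv:1311.4883.

[19] R. Dulac, *A new holographic duality for conformal mass deformations*, arXiv:2611.03784.
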